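\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\renewcommand{\theta}{\vartheta}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\inn}{inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\NHol}{NHol}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

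\title[Structure and size of the multiple holomorph]
{The structure and the size of the\\ multiple holomorph of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$, let $T(G)$ be the quotient of its multiple holomorph by its holomorph. This group has so far been computed one family at a time. We prove three general results. First, if $G/G'$ has odd order, then $T(G)$ is the semidirect product of an abelian group of symmetric forms by the normalizer quotient of $\Aut(G)$ in the group of semi-automorphisms of $G$. For $p$-groups of class less than $p$ this description is linear. Second, for all large $n$ we find the exact maximum of $|T(G)|$ over the groups of order less than $2^{n+1}$, and over the groups of order $p^n$, together with all groups that attain it. Third, we determine the holomorph and the group $T(G)$ for almost all finite groups. In particular, any given finite group embeds into $T(G)$ for almost all $G$, and almost all groups of order at most $N$ share one of at most two holomorphs.
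\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, let $\Perm(G)$ be the symmetric group on the set $G$, acting on the right, and let $\rho(y)$ be the translation $x\mapsto xy$. The \emph{holomorph} $\Hol(G)$ is the normalizer of $\rho(G)$ in $\Perm(G)$, and the \emph{multiple holomorph} $\NHol(G)$ is the normalizer of $\Hol(G)$. We study the quotient
\[ T(G)=\NHol(G)/\Hol(G).\]
Its order is the number of regular subgroups of $\Perm(G)$ that are isomorphic to $G$ and have the same normalizer as $\rho(G)$.

The subject goes back to Miller \cite{Mil08} and Mills \cite{Mil51}, who settled the abelian case. It was revived by Kohl \cite{Koh15}, who treated dihedral and quaternion groups. The answer is now also known for centerless perfect groups \cite{CDV18}, almost simple groups \cite{Tsa19} and groups of squarefree order \cite{Tsa20}, among others. In all of these cases $T(G)$ has exponent at most two.

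Groups of class two and odd prime power order behave differently. Caranti \cite{Car18} described elements of $T(G)$ for these groups by bilinear forms. Caranti and Tsang \cite{CT23} split $T(G)$ into a symmetric and an anti-symmetric part when $G'=Z(G)$ and all automorphisms are central. They computed the second part for one family, and deduced that every finite group embeds into some $T(G)$. The splitting was obtained under a weaker hypothesis in \cite{CT24}, and groups with $T(G)$ as small as possible were constructed in \cite{CT24,Car26}. Outside special families the anti-symmetric part has remained hard to control. This work suggests three questions: what is $T(G)$ in general, how large can it be, and what does it usually look like?

Our answer to the first question involves two objects. Let $S$ be the set of symmetric bimultiplicative maps $\beta:G\times G\to Z(G)$ such that
\begin{equation}\label{eq:S}
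\beta(x^\alpha,y^\alpha)=\beta(x,y)^\alpha\quad\mbox{and}\quad\beta(\beta(x,y),z)=1
\end{equation}
for all $x,y,z\in G$ and $\alpha\in\Aut(G)$. Let $\SAut(G)$ be the group of permutations $\theta$ of $G$ such that
\[ 1^\theta=1\quad\mbox{and}\quad(xyx)^\theta=x^\theta y^\theta x^\theta\quad\mbox{for all }x,y\in G.\]
These are the \emph{semi-automorphisms} of \cite{Din51,HR58} that fix $1$. For groups of odd order, they are the automorphisms of Glauberman's loop $x^{1/2}yx^{1/2}$ \cite{Gla64}.

\begin{theorem}\label{thm:structure}
Let $G$ be a finite group such that $G/G'$ has odd order.

The set $S$ is an abelian group under pointwise multiplication, and
\[ T(G)\simeq S\rtimes\bigl(N_{\SAut(G)}(\Aut(G))/\Aut(G)\bigr).\]
Here $\beta\in S$ is identified with the permutation $x\mapsto x\beta(x,x)$, and the action is by conjugation.
\end{theorem}

The theorem covers all groups of odd order and all perfect groups. For $p$-groups of small class the second factor is linear.

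\begin{corollary}\label{cor:lazard}
Let $p$ be an odd prime, let $G$ be a finite $p$-group of class less than $p$, and let $L$ be its Lazard Lie ring.

The group $\SAut(G)$ in Theorem \ref{thm:structure} consists of the automorphisms of $(L,+)$ that preserve $[[x,y],z]$. In particular, if $G$ has class two, then
\[ T(G)\simeq S\rtimes\bigl(N_{\Aut(L,+)}(\Aut(G))/\Aut(G)\bigr).\]
\end{corollary}

We turn to the size of $T(G)$. Say that a $p$-group $G$ has \emph{type $(d,m)$} if its Frattini subgroup $\Phi(G)$ is central and elementary abelian, of index $p^d$ and order $p^m$.

\begin{theorem}\label{thm:largest}
There is an absolute constant $n_0$ such that the following hold.
\begin{enumerate}[label=\emph{(\alph*)}]
\item Let $G$ be any finite group. If $|G|$ is a product of $\ell$ primes, of which at most $\mu$ are equal, then
\[ |T(G)|\le |G|^{\frac{2}{27}\mu^2+5\ell}.\]
\item Let $n\ge n_0$, $d=\lfloor (2n+4)/3\rfloor$ and $m=n-d$. The maximum of $|T(G)|$ over all groups of order less than $2^{n+1}$ is
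\[ 2^{m\binom d2}\,|\GL_d(\F_2)|\,|\GL_m(\F_2)|.\]
It is attained exactly by the $2$-groups of type $(d,m)$ for which $\Aut(G)$ acts trivially on $G/\Phi(G)$.
\item Let $p$ be an odd prime, $n\ge n_0$, $d=\lfloor (2n+3)/3\rfloor$ and $m=n-d$. The maximum of $|T(G)|$ over all groups of order $p^n$ is
\[ p^{m\binom{d+1}2}\,|\GL_d(\F_p)|\,|\GL_m(\F_p)|/(p-1).\]
It is attained exactly by the groups of type $(d,m)$ and exponent $p$ for which $\Aut(G)$ acts on $G/\Phi(G)$ by scalars.
\end{enumerate}
\end{theorem}

Parts (b) and (c) show that the constant $2/27$ in (a) is best possible. In the examples of \cite{CT23}, the quantity $\log_p|T(G)|$ is quadratic in $\log_p|G|$, while the maximum is cubic.

Groups close to the extremal ones are in fact the rule. We count groups up to isomorphism, and \emph{almost all} means a proportion tending to $1$.

\begin{theorem}\label{thm:typical}
Fix a prime $p$, let $n\to\infty$, and put $d_0=\lfloor(2n-1)/3\rfloor$.

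Almost all groups $G$ of order $p^n$ have the following properties.
\begin{enumerate}[label=\emph{(\alph*)}]
\item $G$ has type $(d,m)$, where $d=d_0$, or else $n\equiv2\pmod 3$ and $d=d_0-1$.
\item As a permutation group, $\Hol(G)$ depends only on $p$, $d$ and $m$.
\item If $p=2$, then
\[ T(G)\simeq \Hom(\Lambda^2\F_2^d,\F_2^m)\rtimes\bigl(\GL_d(\F_2)\times\GL_m(\F_2)\bigr).\]
If $p$ is odd, then
\[ T(G)\simeq \Hom(\Sym^2\F_p^d,\F_p^m)\rtimes\Bigl(\F_p^{m\times(d-m)}\rtimes\bigl(\GL_m(\F_p)\times\GL_{d-m}(\F_p)\bigr)\Bigr).\]
\end{enumerate}
As $N\to\infty$, the same holds for almost all groups of order at most $N$, with $p=2$ and $n=\lfloor\log_2N\rfloor$.
\end{theorem}

Theorem \ref{thm:typical} uses the recent enumeration theorem of Su and Xia \cite{SX26} (see also Li and Qiao \cite{LQ26}), which already includes the distribution of $d$. Our contribution is (b) and (c). Theorems \ref{thm:structure} and \ref{thm:largest} do not depend on these papers.

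A finite group embeds into every general linear group of large enough degree, so we obtain:

\begin{corollary}
Let $H$ be any finite group.

For almost all finite groups $G$, and for almost all groups $G$ of order $p^n$ with $p$ fixed, $H$ embeds into $T(G)$.
\end{corollary}

\begin{remark}
The hypothesis of Theorem \ref{thm:structure} cannot be dropped (Remark \ref{rem:dihedral}). When $G/G'$ has even order, we have no exact formula in general, only the estimate of Proposition \ref{prop:reduction}. We have not computed $n_0$.
\end{remark}

\begin{notation}
All groups $G$ are finite. We write:
\begin{itemize}
\item $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and $\inn(y)$ for the map $x\mapsto x^y$;
\item $G^p$ for the subgroup generated by the $p$th powers;
\item $A=\Aut(G)$ and $K=\Hol(G)=A\rho(G)$;
\item $M$ for the stabilizer of $1$ in $\NHol(G)$;
\item $\iota$ for the map $x\mapsto x^{-1}$.
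\end{itemize}
Since $K$ is transitive with point stabilizer $A$, we have $T(G)\simeq M/A$. The map $\iota$ lies in $M$ and centralizes $A$.
\end{notation}

The paper is organized as follows. Section \ref{sec:circle} collects some identities that hold in every group. Section \ref{sec:odd} proves Theorem \ref{thm:structure} by studying the conjugates and the centralizer of $\iota$ in $M$. Section \ref{sec:bound} shows that, in any group, the symmetric forms account for the order of $T(G)$ up to a factor $|G|^{3\ell}$. This will force a group with very large $T(G)$ to be close to a group of type $(d,m)$, and Section \ref{sec:layer} treats such groups. Section \ref{sec:final} completes the proofs of Theorems \ref{thm:largest} and \ref{thm:typical}.

\section{Multiple holomorph via circle groups}\label{sec:circle}

We use the language of Caranti and Dalla Volta \cite{CDV18}. An element $\theta\in M$ defines a group operation $\circ$ on $G$ by
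\[ x^\theta\circ y^\theta=(xy)^\theta.\]
The group $(G,\circ)$ has identity $1$, holomorph $K$ and automorphism group $A$. Its right translation by $y$ is therefore $\gamma(y)\rho(y)$ for a unique $\gamma(y)\in A$, so that
\begin{equation}\label{eq:circ}
x\circ y=x^{\gamma(y)}y,\qquad \rho(y)^\theta=\gamma(y^\theta)\rho(y^\theta).
\end{equation}
For $x,y\in G$ and $\alpha\in A$ we have (see \cite[Theorem 5.2]{CDV18})
\begin{equation}\label{eq:gamma}
\gamma(x^\alpha)=\gamma(x)^\alpha,\qquad\gamma(x\circ y)=\gamma(x)\gamma(y),\qquad\gamma(xy)=\gamma(y)\gamma(x).
\end{equation}
Indeed, the first identity holds because $\alpha$ preserves both operations, the second comes from the projection $K\to A$, and the third follows from them and $xy=x^{\gamma(y)^{-1}}\circ y$. Put
\[ \Delta(x,y)=x^{-1}x^{\gamma(y)}.\]
The symbols $\circ$, $\gamma$ and $\Delta$ will always refer to the element $\theta$ under discussion. Part (a) of the next lemma is known from \cite{CDV18,Car18}.

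\begin{lemma}\label{lem:basic}
Let $\theta\in M$ and $x,y\in G$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item We have $\inn(\Delta(x,y))=\gamma([y^{-1},x])$. Hence $\gamma(G')\le\Inn(G)$, and $\Delta$ has central values if $\gamma(G')=1$.
\item We have $\gamma(\Delta(x,y))=\gamma(x)^{\gamma(y)}\gamma(x)^{-1}$.
\item The group $\gamma(G)$ fixes every element of $Z(G)\cap Z(G,\circ)\cap\ker\gamma$.
\item The element $q(x)=\Delta(x,x)$ lies in $Z(G)\cap Z(G,\circ)\cap\ker\gamma$, and the inverse of $x$ in $(G,\circ)$ is $x^{-1}q(x)$.
\item The map $\theta$ permutes the characteristic subgroups of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:gamma},
\[ \inn(\Delta(x,y))=[\inn(x),\gamma(y)]=\gamma\bigl((y^{-1})^x\bigr)\gamma(y)=\gamma([y^{-1},x]).\]
This is (a), and (b) is immediate from \eqref{eq:gamma}. For $z$ as in (c), we have $z^{\gamma(y)}y=z\circ y=y\circ z=yz=zy$.

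By (a) and (b), the element $q(x)$ lies in $Z(G)\cap\ker\gamma$, so $x^{\gamma(x)}=x\circ q(x)$. Conjugation by $x$ in $(G,\circ)$ is an element of $A$ that fixes $x$, so it commutes with $\gamma(x)$. Thus $x$ and $x^{\gamma(x)}$ induce the same inner automorphism of $(G,\circ)$, and $q(x)\in Z(G,\circ)$. By (c),
\[ (x^{-1}q(x))\circ x=(xq(x))^{-1}q(x)x=1.\]

Finally, if $C$ is characteristic, then $C^\theta$ is an $A$-invariant subgroup of $(G,\circ)$. It is a subgroup of $G$ because $xy=x^{\gamma(y)^{-1}}\circ y$.
\end{proof}

\section{Groups with abelianization of odd order}\label{sec:odd}

In this section we assume that $G/G'$ has odd order. The values of any $\beta\in S$ then have odd order, so $\beta^{1/2}$ is defined and lies in $S$.

\subsection{The conjugates of the inversion map}

\begin{lemma}\label{lem:Sgroup}
Let $\beta_1,\beta_2\in S$.

We have $\beta_1(\beta_2(x,y),z)=1$ for all $x,y,z\in G$. In particular, $S$ is an abelian group.
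\end{lemma}

\begin{proof}
The primary components of an element of $S$ are powers of it, so they lie in $S$. The claim is clear for components at different primes. We may thus assume that the values of $\beta_i$ generate a $p$-group $Y_i$, of exponent $e_i$, for an odd prime $p$. It suffices to show that if $e_1\le e_2$, then both $\beta_1(Y_2,G)$ and $\beta_2(Y_1,G)$ are trivial.

Take $z\in Y_2$ of order $e_2$, and any homomorphism $\lambda:G\to\mathbb Z/e_2\mathbb Z$. For a suitable sign, $1\pm\lambda(z)$ is a unit, and then $\alpha:x\mapsto xz^{\pm\lambda(x)}$ is an automorphism. By \eqref{eq:S},
\[ \beta_2(x,y)^\alpha=\beta_2(x^\alpha,y^\alpha)=\beta_2(x,y),\]
so $\lambda$ vanishes on $Y_2$. As $e_1$ divides $e_2$, every homomorphism $G\to Y_1$ is trivial on $Y_2$. Hence $\beta_1(Y_2,G)=1$.

Now fix $w\in G$ and let $\alpha$ be the automorphism $x\mapsto x\beta_2(x,w)$. By what we have just proved, $\beta_1(x,y)^\alpha=\beta_1(x^\alpha,y^\alpha)=\beta_1(x,y)$. This says that $\beta_2(\beta_1(x,y),w)=1$.
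\end{proof}

As in \cite{CT23}, we attach to $\beta\in S$ the map $u_\beta:x\mapsto x\beta(x,x)$. By Lemma \ref{lem:Sgroup} we have $u_\beta u_{\beta'}=u_{\beta\beta'}$. If $u_\beta=1$, then $\beta^2=1$ by polarization, and so $\beta=1$. Thus
\[ U=\{u_\beta:\beta\in S\}\]
is a group isomorphic to $S$. It has odd order, it centralizes $A$, and it is inverted by $\iota$. Moreover $u_\beta$ conjugates $\rho(y)$ to the map
\[ x\mapsto x\beta(x,y)^2\cdot y\beta(y,y),\]
which lies in $K$. Hence $U\le M$.

\begin{proposition}\label{prop:split}
We have $M=U\rtimes C_M(\iota)$.
\end{proposition}

\begin{proof}
Let $\theta\in M$. We claim that $u=\iota\iota^\theta$ lies in $U$. Let $q$ be as in Lemma \ref{lem:basic}(d), and let $Y$ be the subgroup generated by its values. Then $Y\le Z(G)\cap\ker\gamma$, and $\gamma(G)$ fixes $Y$ pointwise. It follows that
\[ q(xz)=q(x),\qquad q(x^{-1})=q(x),\qquad q(x^\alpha)=q(x)^\alpha\]
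for $x\in G$, $z\in Y$ and $\alpha\in A$. Since $\iota^\theta$ is inversion in $(G,\circ)$, we get $x^u=xq(x)$.

The element $u^{-1}\rho(y)u\rho(y^u)^{-1}$ lies in $K$ and fixes $1$, so it is an automorphism. It is the map $x\mapsto x\sigma(x,y)$, where
\[ \sigma(x,y)=q(xy)q(x)^{-1}q(y)^{-1}.\]
Hence $\sigma$ is multiplicative in $x$. It is symmetric because $xy$ and $yx$ are conjugate. Also $\sigma(Y,G)=1$, and so $\sigma\in S$. Put $\beta=\sigma^{1/2}$. The map $x\mapsto q(x)\beta(x,x)^{-1}$ is a homomorphism from $G$ to $Y$. Its square is trivial, since $\sigma(x,x^{-1})=q(x)^{-2}$. As $G/G'$ has odd order, it is itself trivial. Thus $u=u_\beta$, as claimed.

For $v\in U$ we have $\iota\iota^v=v^2$. So $U$ is exactly the set of commutators $[\iota,\theta]$ with $\theta\in M$, and hence is normal in $M$. Furthermore, every conjugate of $\iota$ in $M$ is a conjugate under $U$, which gives $M=C_M(\iota)U$. The intersection is trivial because $\iota$ inverts $U$.
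\end{proof}

\subsection{The centralizer of the inversion map}

Note that a semi-automorphism commutes with all power maps, by induction from $x^{k+2}=xx^kx$.

\begin{proposition}\label{prop:centralizer}
We have $C_M(\iota)=N_{\SAut(G)}(A)$.
\end{proposition}

\begin{proof}
Let $s_x$ be the permutation $y\mapsto xyx$. A permutation $\theta$ that fixes $1$ is a semi-automorphism exactly when $s_x^\theta=s_{x^\theta}$ for all $x$. We have $s_x=[\iota,\rho(x)]$. Since $\iota$ centralizes $A$, it follows that
\begin{equation}\label{eq:sx}
s_x=[\iota,k]\quad\mbox{for every $k\in K$ with $1^k=x$}.
\end{equation}
If $\theta\in C_M(\iota)$, then $s_x^\theta=[\iota,\rho(x)^\theta]=s_{x^\theta}$ by \eqref{eq:sx}. So $\theta$ is a semi-automorphism, and it normalizes $A$.

Conversely, let $\theta\in\SAut(G)$ normalize $A$. Then $\theta$ commutes with $\iota$ and normalizes the group $D$ generated by the $s_x$. By \eqref{eq:sx}, this group is normal in $K$. The $D$-orbit of $1$ is thus a block for $\rho(G)$, that is, a subgroup of $G$. It contains all squares, and the squares generate $G$ because $G/G'$ has odd order. So $D$ is transitive and $K=AD$. Hence $\theta$ normalizes $K$.
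\end{proof}

Since $A\le C_M(\iota)$ and $A$ centralizes $U$, Theorem \ref{thm:structure} follows from Lemma \ref{lem:Sgroup} and Propositions \ref{prop:split} and \ref{prop:centralizer}.

\begin{remark}\label{rem:dihedral}
Let $G$ be dihedral of order $2p$, with $p\ge5$ prime. For $k$ prime to $p$, the map that raises rotations to the $k$th power and fixes reflections is a semi-automorphism that centralizes $A$. These maps lie in $p-1$ different cosets of $A$, whereas $|T(G)|=2$ by \cite{Koh15}.
\end{remark}

\subsection{Proof of Corollary \ref{cor:lazard}}

This is an instance of the familiar relation between symmetric spaces and Lie triple systems. For the Lazard correspondence, see \cite[Chapters 9 and 10]{Khu98}.

Let $F$ be the free nilpotent Lie algebra of class $p-1$ on three generators over $\mathbb Z_{(p)}$. We regard it as a group by the Baker--Campbell--Hausdorff formula, so that powers are scalar multiples. Let $F_k$ be the span of the monomials of degree at least $k$, and $F^-$ the span of those of odd degree. The set $F^-$ consists of the elements inverted by the automorphism that inverts the generators, so it is closed under $(a,b)\mapsto aba$. Thus $xyx$ is a linear combination of left-normed monomials of odd degree in $x$ and $y$. These are iterated triple products. Therefore an additive automorphism of $L$ that preserves $[[x,y],z]$ is a semi-automorphism.

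For the converse, let $E$ be the smallest subset of $F^-$ that contains the generators and is closed under scalar multiples and under $(a,b)\mapsto aba$. Each element of $E$ defines an operation on $G$ that is preserved by $\SAut(G)$. Since $x+y$ and $[[x,y],z]$ lie in $F^-$, it suffices to prove that $E=F^-$.

The set $E$ is closed under $a\oplus b=a^{1/2}ba^{1/2}$, and
\begin{equation}\label{eq:oplus}
a\oplus b\equiv a+b\pmod{F_{k+1}}\quad\mbox{for }b\in F_k.
\end{equation}
Let $a,b,c\in E$ lie in $F_i,F_j,F_k$ respectively. Put $w=(ba^2b)^{1/2}$ and $g=abw^{-1}$. Then $g\equiv\frac12[a,b]$ modulo $F_{i+j+1}$, and $g^{-1}=w^{-1}ba$. Hence $g^{-1}cg=w^{-1}(b(aca)b)w^{-1}$ lies in $E$, and so does
\[ c^{-1}\oplus(g^{-1}cg)\equiv\tfrac12[c,[a,b]]\pmod{F_{i+j+k+1}}.\]
By induction, every left-normed monomial of odd degree $k$ is congruent modulo $F_{k+1}$ to an element of $E$. Using \eqref{eq:oplus}, we can now match any element of $F^-$ by elements of $E$ one degree at a time. Thus $E=F^-$. \qed

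\section{An upper bound for all finite groups}\label{sec:bound}

In this section $G$ is arbitrary, and $\ell$ and $\mu$ are as in Theorem \ref{thm:largest}(a). Every subgroup of $G$ is generated by at most $\ell$ elements, so $G$ has at most $|G|^\ell$ subgroups. The set $S$ is still defined by \eqref{eq:S}, but we do not claim that it is a group.

\begin{proposition}\label{prop:reduction}
We have $|T(G)|\le|M|\le|G|^{3\ell}|S|$.
\end{proposition}

\begin{proof}
Let $x\in G'$ and $\theta\in M$. Then $x^\theta\in(G,\circ)'$, so by \eqref{eq:gamma} and Lemma \ref{lem:basic}(a),
\[ \gamma(x^\theta)\in\gamma(G)'=\gamma(G')\le\Inn(G).\]
By \eqref{eq:circ}, the element $\rho(x)$ has at most $|G|^2$ conjugates under $M$. Choose generating sets of size at most $\ell$ for $G'$ and for $G$. Let $M_1$ be the subgroup of $M$ that centralizes $\rho(G')$ and fixes each chosen generator of $G$. Its index is at most $|G|^{3\ell}$.

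Let $\theta\in M_1$. By \eqref{eq:circ} we have $\gamma(G')=1$, so $\Delta$ has central values and $x\circ y=xy\Delta(x,y)$. The map $x\mapsto x^\theta Z(G)$ is then a homomorphism to $G/Z(G)$. It agrees with the natural map on the generators, so $x^\theta\in xZ(G)$ for all $x$. Since $\theta$ commutes with $\rho([x,y])$,
\[ x^\theta\circ y^\theta=(yx[x,y])^\theta=(y^\theta\circ x^\theta)[x,y]=(y^\theta\circ x^\theta)[x^\theta,y^\theta].\]
This shows that $\Delta$ is symmetric. It is multiplicative in the first variable, hence in both. The group $\gamma(G)$ is abelian, so $\gamma(\Delta(x,y))=1$ by Lemma \ref{lem:basic}(b). Together with \eqref{eq:gamma}, this gives $\Delta\in S$.

Finally, $\theta$ is a homomorphism $G\to(G,\circ)$ with known values on generators, so it is determined by $\Delta$. Hence $|M_1|\le|S|$.
\end{proof}

The values of a form $\beta\in S$ generate a characteristic subgroup $Y\le Z(G)$, and $\beta$ factors through $G/G'Y$ in each variable. Fix such a $Y$. For a prime $q$ and $k\ge1$, let $d_{q,k}$ and $m_{q,k}$ be the numbers of cyclic factors of order at least $q^k$ in the Sylow $q$-subgroups of $G/G'Y$ and $Y$, respectively. Put
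\[ n_{q,k}=d_{q,k}+m_{q,k},\qquad r=\max_{q,k}n_{q,k}=\max_q n_{q,1}.\]
The product of all the $q^{n_{q,k}}$ is $|G/G'Y||Y|$, which divides $|G|$. In particular $r\le\mu$. By choosing the values on pairs of basis elements, we see that the number of forms that give rise to $Y$ is at most
\begin{equation}\label{eq:count}
\prod_{q,k}q^{m_{q,k}\binom{d_{q,k}+1}2}\le|G|^{\frac2{27}r^2+\frac r8}.
\end{equation}
The inequality holds because
\[ m\tbinom{d+1}2=\tfrac12md^2+\tfrac12md\le\tfrac2{27}(d+m)^3+\tfrac18(d+m)^2.\]
There are at most $|G|^\ell$ choices for $Y$, so Proposition \ref{prop:reduction} and \eqref{eq:count} prove Theorem \ref{thm:largest}(a).

\section{Groups with two elementary abelian layers}\label{sec:layer}

In this section $p$ is a prime, and we assume that $p=2$ or that $G$ is a $p$-group. We are given characteristic subgroups $W\le R$ of $G$ such that:
\begin{itemize}
\item $W$ is central and elementary abelian of order $p^m$, with $m\ge2$;
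\item $V=G/R$ is elementary abelian of order $p^d$, with $d\ge2$.
\end{itemize}
We write $V$ and $W$ additively when convenient.

Call $f:V\to W$ \emph{quadratic} if its polarization $f(v+v')-f(v)-f(v')$ is bilinear. Let $Q$ be the abelian group of permutations $x\mapsto xf(xR)$ with $f$ quadratic, and let $B\le Q\cap A$ be the subgroup for which $f$ is linear. Polarization gives
\[ Q/B\simeq\begin{cases}\Hom(\Lambda^2V,W)&\mbox{if }p=2,\\ \Hom(\Sym^2V,W)&\mbox{if $p$ is odd}.\end{cases}\]
We put
\[ t(d,m)=|Q/B|\,|\GL_d(\F_p)|\,|\GL_m(\F_p)|.\]
Let $A_0$ be the subgroup of $A$ that acts trivially on both $V$ and $W$. It contains and centralizes $B$.

\begin{lemma}\label{lem:layer}
The following hold.
\begin{enumerate}[label=\emph{(\alph*)}]
\item Every characteristic subgroup of $G$ lies in $R$ or contains $W$.
\item For every $\theta\in M$, we have $\gamma(G)\le A_0$ and $\gamma(W)=1$.
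\end{enumerate}
\end{lemma}

\begin{proof}
If $x\notin R$, then the elements $x^{-1}x^\alpha$ with $\alpha\in B$ exhaust $W$. This gives (a).

For (b), let $x\in G$, $g=\gamma(x)$ and $v=xR$. Let $\lambda$ be a linear form on $V$ with $\lambda(v)=0$, and let $w\in W$. The automorphism $y\mapsto yw^{\lambda(yR)}$ fixes $x$, so it commutes with $g$ by \eqref{eq:gamma}. That is,
\[ \lambda(u^g)w=\lambda(u)w^g\quad\mbox{for all }u\in V.\]
Since $d\ge2$, we can take $\lambda\ne0$. It follows that $g$ acts by one and the same scalar on $W$ and on $V/\langle v\rangle$. This scalar is $1$, because $p=2$ or $g$ has $p$-power order.

In particular $\gamma(R)$ acts trivially on $V$, so the action of $\gamma(x)$ on $V$ depends only on $v$. For $v\neq0$ it has the form $u\mapsto u+\lambda_v(u)v$ with $\lambda_v$ linear. These maps commute, and the maps for $v$ and $v'$ compose to the map for $v+v'$. Suppose that $v$ and $v'$ are independent. Comparing the coefficients of $v$, we find $\lambda_{v+v'}=\lambda_v$, and similarly $\lambda_{v+v'}=\lambda_{v'}$. So $\lambda_v$ does not depend on $v$. If it were non-zero, there would be a $v$ with $\lambda_v(v)=-1$, and the corresponding map would kill $v$. This is impossible, and hence $\gamma(G)\le A_0$.

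Now $\gamma(x^\alpha)=\gamma(x)^\alpha=\gamma(x)$ for all $\alpha\in B$. Taking $x\notin R$, we obtain $\gamma(W)=1$.
\end{proof}

\subsection{A bounded middle layer}

\begin{proposition}\label{prop:middle}
Assume that $R=G'G^pW$, that $W$ contains all elements of order $p$ in $Z(G)\cap R$, and that $|R:W|\le p^c$ for an integer $c$.

We have $|T(G)|\le|G|^{c'}t(d,m)$, where $c'$ depends only on $c$.
\end{proposition}

\begin{proof}
Call a number \emph{small} if it is at most a power of $|G|$ whose exponent depends only on $c$. Note that $|R:W|^d$ is small, and that $|R:W|$ is a product of at most $c$ primes. We construct a chain $M\ge M_1\ge M_2\ge M_3\ge M_4$.

\emph{Step 1.} Let $M_1$ be the stabilizer of $W$ and $R$. By Lemmas \ref{lem:basic}(e) and \ref{lem:layer}(a), and by comparing orders, every $\theta\in M$ satisfies $W^\theta\le R$ and $W\le R^\theta$. So $R^\theta$ is generated by $W$ and $c$ further elements. Likewise $W\cap W^\theta$ has codimension at most $c$ in $W$, and generates $W^\theta$ together with $c$ further elements. Hence $|M:M_1|$ is small.

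\emph{Step 2.} By Lemma \ref{lem:layer}(b), every operation $\circ$ agrees with that of $G$ on $V$ and on $W$. Thus $M_1$ acts linearly on $V$ and $W$. The kernel $M_2$ of this action has index at most $|\GL_d(\F_p)||\GL_m(\F_p)|$. It centralizes $\rho(W)$ by \eqref{eq:circ}, since $\gamma(W)=1$.

\emph{Step 3.} Let $M_3$ be the centralizer of $\rho(R)$ in $M_2$. We claim that its index is small. Choose $r_1,\dots,r_c$ that generate $R$ modulo $W$, each of them a commutator or a $p$th power. An element of $A_0$ is determined modulo $B$ by the images of the $r_i$ and by the images modulo $W$ of $d$ elements that span $V$. So $|A_0:B|$ is small, and $B\rho(W)$ has small index in $K_0=A_0\rho(G)$. Moreover $B\rho(W)/\rho(W)$ is a central subgroup of exponent $p$ in $K_0/\rho(W)$. Therefore the number of commutators and $p$th powers in $K_0$ is small. By Lemma \ref{lem:layer}(b) we have $\rho(G)^\theta\le K_0$ for all $\theta\in M$. Each $\rho(r_i)$ thus has a small number of conjugates under $M$, which proves the claim.

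\emph{Step 4.} Let $\theta\in M_3$. Then $\theta$ fixes $R$ pointwise and $\gamma(R)=1$. The values of $\Delta$ lie in $Z(G)$ by Lemma \ref{lem:basic}(a), and in $R$ by Lemma \ref{lem:layer}(b). Any $z\in Z(G)\cap R$ satisfies $z=z^\theta\in Z(G,\circ)$, so it is fixed by $\gamma(G)$ by Lemma \ref{lem:basic}(c). Consequently
\[ x\Delta(x,y)^p=x^{\gamma(y)^p}=x^{\gamma(y^p)}=x,\]
and the values of $\Delta$ lie in $W$. Hence $M_3$ acts on $G/W$ by automorphisms. These are trivial on $V$ and on $R/W$, so the kernel $M_4$ of the action has index at most $|R:W|^d$.

An element $\theta\in M_4$ has the form $x\mapsto xf(x)$ with $f(x)\in W$. It commutes with $\rho(R)$, so $f$ is a function on $V$. The polarization of $f$ is
\[ f(xy)f(x)^{-1}f(y)^{-1}=\Delta(x^\theta,y^\theta)=\Delta(x,y),\]
which is symmetric and multiplicative in $x$. Thus $M_4\le Q$. The result follows because $|T(G)|\le|M|/|B|$.
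\end{proof}

\subsection{No middle layer}

Assume now that $R=W$, so that $G$ is a $p$-group of class at most two. We define a bilinear map $b:V\times V\to W$ as follows. If $p$ is odd, put $b(x,y)=[x,y]^{1/2}$. If $p=2$, choose any $b$ with $b(x,x)=x^2$. In both cases $[x,y]=b(x,y)b(y,x)^{-1}$, and so
\[ x+y=xy\,b(x,y)^{-1}\]
defines an abelian group $L$ on the set $G$. For odd $p$ this is Baer's construction \cite{Bae38}. Multiplication by $p$ in $L$ induces a linear map $\pi:V\to W$. It is the $p$th power map of $G$ for odd $p$, and it is zero for $p=2$.

Let $\Aut(L,W)$ be the stabilizer of $W$ in $\Aut(L)$. Its action on $V$ and $W$ has kernel $B$, and its image is the stabilizer $\Gamma$ of $\pi$ in $\GL(V)\times\GL(W)$. Indeed, $L$ is generated by $W$ and lifts $x_i$ of a basis of $V$, subject only to $px_i=\pi(x_i)$. The group $\Aut(L,W)$ normalizes $Q$ and meets it in $B$. Hence
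\begin{equation}\label{eq:P}
P=Q\Aut(L,W)\quad\mbox{satisfies}\quad P/B\simeq(Q/B)\rtimes\Gamma.
\end{equation}

If $p$ is odd and $\pi=0$, we identify $L$ with $V\oplus W$. The maps $(v,w)\mapsto(av,a^2w)$ with $a\in\F_p^\times$ then form a subgroup $H$ of $A$.

The next result extends the main computation of \cite{CT23}, where $p$ is odd, $m=\binom d2$ and $\pi$ is injective.

\begin{proposition}\label{prop:nomiddle}
Assume that $R=W$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item We have $M\le P$.
\item If $A=B$, then $M=P$, and the permutation group $K$ depends only on the pair $(L,W)$.
\item If $p$ is odd, $\pi=0$ and $A=BH$, then $M=P$.
\item If $W\neq\Phi(G)$, then $A$ does not act on $W$ by scalars.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\theta\in M$. By Lemmas \ref{lem:basic}(e) and \ref{lem:layer}, we have $W^\theta=W$, $\gamma(G)\le A_0=B$ and $\gamma(W)=1$. So $\Delta$ is a bilinear map $V\times V\to W$, and $\theta$ induces linear automorphisms of $V$ and $W$. It follows that
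\[ (x+y)^\theta-x^\theta-y^\theta=\Delta(x^\theta,y^\theta)+b(x^\theta,y^\theta)-b(x,y)^\theta\]
is a bilinear map $V\times V\to W$. It is symmetric, and it is alternating when $p=2$. Hence it is the polarization of a quadratic map $f$. The map $x\mapsto x^\theta-f(x)$ lies in $\Aut(L,W)$, and so $\theta\in P$.

(b) Since $xy=x+b(x,y)+y$, the group $J=B\rho(G)$ is generated by $B$ and the translations of $L$. Thus it depends only on $(L,W)$, and it is normalized by $\Aut(L,W)$. The element of $Q$ defined by $f$ centralizes $B$, and it conjugates the translation by $y$ to the map $x\mapsto x+y+f(x+y)-f(x)$, which lies in $J$. So $P$ normalizes $J$. If $A=B$, then $K=J$, and (b) follows from (a).

(c) Here $K=JH$. The group $P$ is generated by $B$, by $\GL(V)\times\GL(W)$, and by the elements of $Q$ for which $f$ is homogeneous of degree two. The last two sets centralize $H$, so $P$ normalizes $K$.

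(d) If $W\ne\Phi(G)$, then some homomorphism $\lambda:G\to\F_p$ is non-zero on $W$. As $m\ge2$, there is a non-trivial $w\in W\cap\ker\lambda$. The automorphism $x\mapsto xw^{\lambda(x)}$ acts on $W$ as a transvection.
\end{proof}

If $W=\Phi(G)$, an automorphism that is trivial on $V$ lies in $B$. In that case, $A=B$ says that $A$ acts trivially on $G/\Phi(G)$. Similarly, for $p$ odd and $\pi=0$, the condition $A=BH$ says that $A$ acts on $G/\Phi(G)$ by scalars.

\section{Extremal and typical groups}\label{sec:final}

\subsection{Groups with few automorphisms}

We recall Higman's description of the groups of type $(d,m)$ \cite{Hig60}; see also \cite{HM07}. Let $V=\F_p^d$, and let $X$ be the dual of the Frattini subgroup of the free $d$-generator group of $p$-class two. This is a $\GL(V)$-module of dimension $\binom{d+1}2$, with $\Lambda^2V^*$ as a quotient. The groups $G$ of type $(d,m)$ correspond to the $\GL(V)$-orbits of $m$-dimensional subspaces $U\le X$. The stabilizer of $U$ is the image of $\Aut(G)$ in $\GL(V)$.

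For odd $p$ we have $X=V^*\oplus\Lambda^2V^*$, and the projection $U\to V^*$ is dual to $\pi$. So $G$ has exponent $p$ if and only if $U\le\Lambda^2V^*$, and $\pi$ is onto if and only if $U\cap\Lambda^2V^*=0$.

It is known that a random subspace has the smallest possible stabilizer; see \cite{HM07,BLQR25} for results of this kind. We prove the version that we need.

\begin{lemma}\label{lem:rigid}
Let $d$ exceed a suitable absolute constant, and let $d/3\le m\le2d/3$. Either let $Y=X$ and let $g$ range over the non-identity elements of $\GL(V)$, or let $Y=\Lambda^2V^*$ and let $g$ range over the non-scalar elements.

If $\delta(g)$ is the proportion of $m$-dimensional subspaces of $Y$ that are fixed by $g$, then $\sum_g\delta(g)\le p^{-d}$.
\end{lemma}

\begin{proof}
Put $D=\dim Y$. Let $\kappa$ be the least rank of $g-a$ on $Y\otimes\overline{\F}_p$, over all $a\in\overline{\F}_p$. For $h\in\GL_m(\F_p)$, the linear maps $\F_p^m\to Y$ that intertwine $h$ and $g$ form a space of dimension at most $m(D-\kappa)$. One sees this by putting $h$ in triangular form over $\overline{\F}_p$. Each fixed subspace accounts for $|\GL_m(\F_p)|$ pairs consisting of an $h$ and such a map. So $g$ fixes at most $p^{m(D-\kappa)}$ subspaces, out of at least $p^{m(D-m)}$. Thus
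\begin{equation}\label{eq:delta}
\delta(g)\le p^{-m(\kappa-m)}.
\end{equation}
A scalar $g\ne1$ has $\kappa=d$ on $X$, so the scalars contribute at most $p^{1-d^2/9}$.

Let $g$ be non-scalar, and let $\nu\ge1$ be the least rank of $g-a$ on $E=V^*$, over all $a\in\F_p$. Choose $I\le E$ maximal subject to $I\cap I^g=0$, and put $J=I+I^g$. By maximality, $v^g\in J+\langle v\rangle$ for all $v\notin J$. So there is an $a\in\F_p$ such that $g-a$ maps a complement of $J$ into $J$. This gives $\nu\le2\dim J=4\dim I$.

Let $I_1\le I$ have dimension $s$, and let $C$ be a complement of $I_1\oplus I_1^{g^{-1}}$, so that $E=I_1\oplus I_1^g\oplus C^g$. Modulo $I_1\wedge E$, the map $g-a$ agrees with $g$ on $I_1\wedge C$, for every $a\in\overline{\F}_p$, and it is injective there. Hence $\kappa\ge s(d-2s)$. Taking $s=1$ and $s=\lceil\nu/4\rceil$, we get
\[ \kappa\ge d-2\quad\mbox{and}\quad\kappa\ge\nu(d-3)/8.\]
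For large $d$, the first inequality gives $\kappa-m\ge\kappa/4$. Then \eqref{eq:delta} and the second give $\delta(g)\le p^{-\nu d(d-3)/96}$. There are at most $p^{2\nu d+1}$ elements $g$ with a given $\nu$, and summing over $\nu$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:largest}}

Part (a) was proved in Section \ref{sec:bound}. We prove (b) and (c) together, with $p=2$ in (b). All implied constants are absolute, and $n$ is large. Write $d^*$, $m^*$ and $t^*$ for the values of $d$, $m$ and the maximum claimed in the theorem. Then
\[ t^*=t(d^*,m^*)/(p-1)\ge p^{2n^3/27}.\]

Let $d+m=n$ with $d\ge m\ge2$, and put $j=2n-3d$. A direct calculation gives
\[ \frac{t(d+1,m-1)}{t(d,m)}=p^{e}\cdot\frac{1-p^{-d-1}}{1-p^{-m}},\qquad
e=\begin{cases}\frac12(d-2)(j+1)+3&\mbox{if }p=2,\\[2pt] \frac12(d-1)j+1&\mbox{if $p$ is odd}.\end{cases}\]
The last fraction lies between $1$ and $2$. So the ratio exceeds $1$ for $d<d^*$ and is less than $1$ for $d\ge d^*$. In this range, $t(d,n-d)$ therefore has a unique maximum, at $d=d^*$.

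By Lemma \ref{lem:rigid}, groups with the properties stated in (b) and (c) exist. By Proposition \ref{prop:nomiddle}(b),(c) and \eqref{eq:P}, each of them has $|T(G)|=t^*$.

Conversely, let $G$ have order as in (b) or (c), and suppose that $|T(G)|\ge t^*$. In both cases $|G|<p^{n+1}$ and $\ell\le n$. By Proposition \ref{prop:reduction}, some characteristic subgroup $Y\le Z(G)$ arises from at least $p^{2n^3/27-O(n^2)}$ forms in $S$. We use the notation of \eqref{eq:count} for this $Y$. That inequality gives $r\ge n-O(1)$.

We have $r=n_{q,1}$ for a prime $q$ such that $q^r$ divides $|G|$, and this forces $q=p$. The product of the remaining $q^{n_{q,k}}$ is then $p^{O(1)}$, and so is their contribution to the left side of \eqref{eq:count}. Hence
\[ m_{p,1}\tbinom{d_{p,1}+1}2\ge\tfrac2{27}n^3-O(n^2),\qquad d_{p,1}+m_{p,1}\le n.\]
It follows that $d_{p,1}\ge0.6n$ and $m_{p,1}\ge0.3n$. Define
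\[ W=\{z\in Z(G)\cap G'G^pY:z^p=1\},\qquad R=G'G^pW.\]
These subgroups are characteristic, and $R\le G'G^pY$. They are as in Section \ref{sec:layer}, with $d\ge d_{p,1}$ and $m\ge m_{p,1}$, and they satisfy the hypotheses of Proposition \ref{prop:middle} with $c=O(1)$.

If $d+m<n$, then that proposition gives
\[ |T(G)|\le p^{O(n)}t(d,m)\le p^{O(n)-\binom d2}\,t(d,n-d)<t^*,\]
a contradiction. So $d+m=n$, and $R=W$ because $|G|<p^{n+1}$. By Proposition \ref{prop:nomiddle}(a) and \eqref{eq:P},
\[ t^*\le|T(G)|\le\frac{|P|}{|A|}=\frac{t(d,m)}{|\GL(V)\times\GL(W):\Gamma|\cd|A:B|}.\]
For $p=2$, this forces $d=d^*$ and $A=B$. Let $p$ be odd. If $\pi\ne0$, then $\Gamma$ has index at least $p^m-1>p-1$, which is impossible. So $\pi=0$ and $A\ge BH$, and the inequality forces $d=d^*$ and $A=BH$. In both cases $W=\Phi(G)$ by Proposition \ref{prop:nomiddle}(d). Thus $G$ is one of the groups in the statement. \qed

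\subsection{Proof of Theorem \ref{thm:typical}}

We use two results of Su and Xia \cite{SX26}.
\begin{enumerate}[label=(\roman*)]
\item For a fixed prime $p$, almost all groups of order $p^n$ have a central elementary abelian Frattini subgroup, as $n\to\infty$.
\item Almost all groups of order at most $N$ have order $2^{\lfloor\log_2N\rfloor}$, as $N\to\infty$.
\end{enumerate}
By (ii), the last assertion of the theorem follows from the others. By (i), we need only consider groups of type $(d,m)$ with $d+m=n$. Put $D=\binom{d+1}2$.

Suppose first that $d/3\le m\le2d/3$. By Lemma \ref{lem:rigid}, almost all $m$-dimensional subspaces of $X$ lie in regular orbits. The number of non-regular orbits is at most $2/|\GL(V)|$ times the number of pairs $(g,U)$ with $g\ne1$ and $U^g=U$. So, by the same lemma, almost all orbits are regular. The number of groups of type $(d,m)$ is therefore
\[ (\eta^{-2}+o(1))\,p^{F(d)},\qquad F(d)=m(D-m)-d^2,\qquad\eta=\prod_{i\ge1}(1-p^{-i}),\]
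uniformly in this range, and almost all of them have $A=B$ with $W=\Phi(G)$.

Outside this range $md^2/2\le0.072\,n^3$, so even the number of subspaces is negligible compared with $p^{F(d_0)}=p^{2n^3/27+O(n^2)}$. Finally,
\[ F(d+1)-F(d)=\tfrac12(d+3)(2n-3d-4)+3.\]
Hence only $d=d_0$ contributes a positive proportion, together with $d=d_0-1$ when $2n-3d_0=1$. This proves (a).

If $p=2$, then $L$ is elementary abelian and $\Gamma=\GL(V)\times\GL(W)$. Parts (b) and (c) now follow from Proposition \ref{prop:nomiddle}(b) and \eqref{eq:P}.

Let $p$ be odd. The expected number of non-zero vectors in $U\cap\Lambda^2V^*$, for a random subspace $U$, is
\[ (p^m-1)(p^{D-d}-1)/(p^D-1)\le p^{m-d},\]
which tends to $0$. Regular orbits all have the same size, so $\pi$ is onto for almost all $G$. In that case $L\simeq C_{p^2}^m\times C_p^{d-m}$ and $W=pL$. Moreover $\Gamma$ is isomorphic to the stabilizer in $\GL(V)$ of the $(d-m)$-dimensional subspace $\ker\pi$. Parts (b) and (c) again follow from Proposition \ref{prop:nomiddle}(b) and \eqref{eq:P}. \qed

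\end{document}
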